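# The critical mass for permanent non-autonomous bright solitons in Rabi coupled binary Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a bright soliton can last forever in a Rabi coupled binary condensate with time-dependent nonlinearity and a non-oscillatory harmonic trap. No integrability condition is imposed. The answer depends on one number $\kappa$, computed from the nonlinearity and the trap. Every square-integrable solution of mass below $N_c=2/\sqrt{\pi\kappa}$ scatters to a linear wave. For regular modulations with $0<\kappa<\infty$, every larger mass supports a permanent soliton, which is asymptotically stable under even two-component perturbations. Without a trap, the borderline nonlinearity is $\sqrt{\kappa\log\log t/t}$. In a static expulsive trap it is proportional to $\sqrt{\log t}$. The sharp constant comes from a convexity estimate whose weight depends on the solution.

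## 1. Introduction

Feshbach resonances allow the interaction strength $\beta(t)$ of a condensate to be varied in time, and bright solitons in this setting are called non-autonomous. Kanna, Babu Mareeswaran and Mertens [1] constructed them for two Rabi coupled components. They used a lens transformation [2] and a spin rotation [3] to reach the Manakov system, which requires a Riccati relation between $\beta$ and the trap. They then checked the condition $dP/dv>0$ of [4]. This condition is only necessary for stability, and here it is automatic: the normalized momentum of any solution equals its centre-of-mass velocity.

For the Manakov system, orbital and asymptotic stability of solitons are now theorems [5, 6]. In the scalar case, asymptotic stability under even perturbations has also been proved without integrability [7]. These results reach the non-autonomous problem only under the Riccati relation.

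Without that relation a soliton may evaporate. Carr and Castin [8] described the loss by tunnelling in an expulsive trap, and Carles [9] developed scattering theory for this potential. Hamouda and Majdoub [10] studied scattering thresholds for damping that decays like a power of time, which is equivalent to a decaying $\beta$. For linear equations, Yafaev [11] showed that bound states can survive a sufficiently slow decay of the potential. To our knowledge, the exact borderline between evaporation and survival of a soliton has not been found.

Here we find it, including the constant. The balance behind it is of the kind that produces the log-log law of critical collapse [12]. The main new tool is Proposition 1. It combines logarithmic convexity, in the spirit of [13], with a weight modelled on the square of Hirota's tau function [14]. We also use almost conservation of frequency-localized mass, as in [15], and modulation theory [16].

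Section 2 describes the model, and Section 3 reduces it to a normal form. Section 4 states the results and gives examples. Section 5 proves scattering below the critical mass, and Section 6 proves stability above it. Section 7 concludes. Technical estimates are proved in two appendices.

## 2. Description of the model

For $\psi=(\psi_1,\psi_2)^{T}$, the Gross–Pitaevskii system of [1] is
$$i\psi_t=-\tfrac12\psi_{xx}+\tfrac12\Omega^2(t)x^2\psi-\beta(t)|\psi|^2\psi+\chi(t)\sigma_1\psi .\tag{1}$$
Here $\sigma_1$ exchanges the components. The trap strength $\Omega^2$ is continuous and may be negative. The coefficients $\beta$ and $\chi$ are real, measurable and locally bounded. Solutions with $L^2$ data are global and conserve the mass $N=\|\psi\|_2^2$. A solution **scatters** if $\|\psi-\psi_{\rm lin}\|_2\to0$ as $t\to\infty$, for some solution $\psi_{\rm lin}$ of (1) with $\beta=0$.

We assume that the trap is **non-oscillatory**: some solution of $\ddot\ell+\Omega^2\ell=0$ has no zeros for large $t$. This includes every trap with $\Omega^2\le0$. There are then solutions $\ell_\pm$, positive for large $t$, with
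$$\dot\ell_+\ell_--\ell_+\dot\ell_-=1,\qquad \ell_+/\ell_-\to\infty$$
(see [17, Ch. XI]). Define
$$\mathcal K(t)=\frac{\beta^2\,\ell_+\ell_-}{\log\log(\ell_+/\ell_-)} .$$
A different choice of $\ell_\pm$ changes $\mathcal K$ by a factor $1+o(1)$.

## 3. Transforming the Rabi coupled system to a Manakov system in a static expulsive trap

Put $\ell=\sqrt{2\ell_+\ell_-}$, $\tau=\frac14\log(\ell_+/\ell_-)$ and $g=\beta\ell$. Then $\dot\tau=1/(2\ell^2)$ and $\ell^3(\ddot\ell+\Omega^2\ell)=-1$. The unitary substitution
$$\psi=\ell^{-1/2}e^{i\dot\ell x^2/2\ell}\,e^{-i\sigma_1\int^t\chi}\,Q(\tau,x/\ell)$$
therefore gives
$$iQ_\tau=HQ-2g|Q|^2Q,\qquad H=-\partial_x^2-x^2,\qquad g^2=2\mathcal K\log(4\tau).\tag{2}$$
It preserves both mass and scattering.

For $H_h=-\partial_x^2-h^2x^2$, Mehler's formula gives the kernel of $e^{-isH_h}$:
$$\Big(\frac{h}{2\pi i\sinh 2hs}\Big)^{1/2}e^{i\Theta},\qquad \Theta=\frac{h\,[(x^2+y^2)\cosh 2hs-2xy]}{2\sinh 2hs}.\tag{3}$$
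In particular,
$$\|e^{-isH}\|_{L^{4/3}\to L^4}\le C|\sinh 2s|^{-1/4}.\tag{4}$$
Equation (2) preserves the space $\Sigma=\{f:f,\,xf,\,f'\in L^2\}$, by the standard local theory [9].

## 4. Time-dependent nonlinearity coefficients and their critical masses

Set
$$N_c=\frac{2}{\sqrt{\pi\kappa}},\qquad\text{with }N_c=\infty\text{ if }\kappa=0 .$$

**Theorem 1.** *If $\limsup\mathcal K\le\kappa<\infty$, every $L^2$ solution of (1) with $N<N_c$ scatters.*

This requires no regularity or sign of $\beta$, and no symmetry or decay of the data.

**Theorem 2.** *Suppose that $\beta>0$, $\mathcal K\to\kappa\in(0,\infty)$ and $|dg/d\tau|\le Cg/\tau$. Let $N>N_c$. For every large $T_0$ there is an even real profile $U_0$ of mass $N$ with the following property. Suppose that*
$$Q(T_0)=U_0e_0+r_0,\qquad e_0\in\mathbb C^2,\quad |e_0|=1,\quad r_0\text{ even},\quad \|r_0\|_\Sigma\le1/T_0 .$$
*Then there are a mass $N_\infty>N_c$, a unit vector $e_\infty$, a real phase $\gamma(t)$ and a linear solution $\psi_{\rm lin}$ such that*
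$$\psi-\frac{N_\infty\sqrt\beta}{2}\operatorname{sech}\Big(\frac{N_\infty\beta x}{2}\Big)e^{i\dot\ell x^2/2\ell+i\gamma}\,e^{-i\sigma_1\int^t\chi}e_\infty-\psi_{\rm lin}\to0\quad\text{in }L^2 .$$
*The solution does not scatter, and $N_\infty\to N$ as $T_0\to\infty$, uniformly in the data.*

Thus, under the hypotheses of Theorem 2, **the infimum of the masses of non-scattering solutions is exactly $N_c$.**

Heuristically, a soliton of (2) has binding energy $k^2$ with $k=gN/2$. It tunnels at the rate $e^{-\pi k^2/2}\approx\tau^{-N^2/N_c^2}$, which is integrable when $N>N_c$.

**(a) No trap.** Here $\ell_+=t$ and $\ell_-=1$. The coefficient $\beta=\sqrt{\kappa\log\log t/t}$ has critical mass $2/\sqrt{\pi\kappa}$. If $\beta=o(\sqrt{\log\log t/t})$, all solutions scatter.

**(b) Static expulsive trap.** For $\Omega^2=-\omega_0^2$ we have $\ell_\pm=e^{\pm\omega_0t}/\sqrt{2\omega_0}$. The ramp $\beta=\sqrt{b\log t}$ has critical mass $\sqrt{8\omega_0/(\pi b)}$.

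**(c) The integrable case.** The Riccati relation of [1] says that $1/\beta$ solves $\ddot\ell+\Omega^2\ell=0$. Hence $\mathcal K\to\infty$ if $1/\beta$ is a multiple of $\ell_-$, and $\mathcal K\to0$ otherwise. In the second case even the exact solitons scatter, although $dP/dv=1$. The transition cannot be seen within the integrable family.

From now on we work with (2) and write $t$ for $\tau$.

## 5. Decay of condensates below the critical mass

### 5.1. A convexity estimate

**Proposition 1.** *Fix $N>0$ and a small $\varepsilon>0$. Let $\lambda_0=GN/2$ be sufficiently large, and let $D\ge e^{10\lambda_0}$. Let $u$ be absolutely continuous in time with values in $H^2$, supported in $|x|\le D$, and satisfy*
$$iu_t=Hu-2g|u|^2u+F,\qquad g\le G,\quad\|u\|_2^2\le N,\quad\|u_x\|_2\le C_0D$$
*on a compact time interval. Then*
$$\int\|u\|_2^2\,dt\le C'D^{C}e^{(1+C\varepsilon)\pi\lambda_0^2/2}\Big(1+\int\|F\|_{H^1}^2\,dt\Big),$$
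*where $C$ is absolute and $C'=C'(N,\varepsilon,C_0)$.*

*Proof.* We absorb constants into powers of $D$. Let $\rho=|u|^2$ and $j=2\operatorname{Im}(u^\dagger u_x)$. Then
$$\begin{aligned}\rho_t&=-j_x+2\operatorname{Im}(u^\dagger F),\\ j_t&=-(4|u_x|^2-\rho_{xx}-2g\rho^2)_x+4x\rho+2\operatorname{Re}(F^\dagger u_x-u^\dagger F_x).\end{aligned}$$
The moments $X=\int x\rho$ and $P=\int j$ are $O(D)$. They satisfy
$$(P\pm2X)'=\pm2(P\pm2X)+O(D\|F\|_{H^1}).$$
Multiplying by $P\pm2X$ and integrating gives
$$\int(P^2+X^2)\,dt\le D^C\mathcal F,\qquad \mathcal F:=1+\int\|F\|_{H^1}^2dt.\tag{5}$$

**The weight.** Put $\theta=\varepsilon\lambda_0$. Let $\lambda=\lambda_0$ on $[0,1]$. For $x\ge1$ let $(\lambda+\theta)\lambda'=-(1-\varepsilon)x$ until $\lambda$ vanishes, and let $\lambda=0$ afterwards. Then $|\lambda'|\le3/\varepsilon\le\theta$. Comparison with a quarter ellipse gives
$$\Lambda:=2\int_0^\infty\lambda\le(1+C\varepsilon)\pi\lambda_0^2/2 .$$
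Define
$$\varphi=-\int_{|x|}^\infty\lambda+\frac G2\int(|x-y|-|x|)\rho(y)\,dy,\qquad w=e^{2\varphi},\qquad a=\int_0^xw,\qquad W=\int_{-D}^Dw .$$
For $x>0$,
$$\varphi=-\int_x^\infty\lambda+G\int(y-x)_+\rho\,dy-\frac{GX}2,\qquad -2\lambda_0\le\varphi_x\le\lambda(x).\tag{6}$$
The mirror statements hold for $x<0$. As measures,
$$\varphi_{xx}=\lambda'(|x|)+G\rho+(2\lambda_0-G\|u\|_2^2)\delta_0\ \ge\ \lambda'(|x|)+g\rho .$$

Let $I=\int aj$ and $z=e^\varphi u$. Integration by parts gives
$$I'=4\int|z_x|^2+2\int(\varphi_{xx}-g\rho)|z|^2+4\int xa\rho+\int a_tj-\operatorname{Re}\int u^\dagger(4aF_x+2wF).$$
For $x\ge1$ we have $\varphi_x\le\lambda(x)+\theta$ on $[x-1,x]$. Hence
$$a(x)\ge\frac{(1-e^{-2\theta})\,w(x)}{2(\lambda(x)+\theta)}.\tag{7}$$
Since $e^{-2\theta}\le\varepsilon/2$, it follows that $2|\lambda'|w\le(4-2\varepsilon)xa$. The first three terms of $I'$ are therefore at least
$$\mathcal G:=4\int|z_x|^2+2\varepsilon\int xa\rho .$$
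Use (7) for $|x|\ge1$. For $|x|\le1$, use Poincaré's inequality and $|a|\le Dw$. This gives
$$\int(w+|a|)\rho\le D^C\mathcal G.\tag{8}$$
Also $|a|\le W$ and $\sup w\le C\lambda_0W$. By the Cauchy–Schwarz inequality, the last term of $I'$ is at most $\frac12\mathcal G+D^CW\|F\|_{H^1}^2$ in modulus.

**The time derivative of the weight.** Put $J=\int_x^Dj$ for $x>0$ and $J=-\int_{-D}^xj$ for $x<0$. Then $I=\int wJ$ and $\int a_tj=2\int w\varphi_tJ$. By (6),
$$\varphi_t=GJ+E,\qquad |E|\le D^C(|P|+\|F\|_2).$$
The measure $d\mu=w\,dx/(1+W)$ on $[-D,D]$ has total mass less than one. So the form
$$B(f_1,f_2)=\int f_1f_2\,d\mu-\int f_1\,d\mu\int f_2\,d\mu$$
is positive semidefinite. In the derivative of $I/(1+W)$, the terms containing $\varphi_t$ add up to
$$2B(GJ+E,J)\ge-B(E,E)/(2G).$$
Consequently
$$\Big(\frac I{1+W}\Big)'\ge\frac{\mathcal G}{2(1+W)}-D^C(P^2+\|F\|_{H^1}^2).$$
Since $|I|/(1+W)\le\|j\|_1\le D^C$, integration and (5) give
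$$\int\frac{\mathcal G}{1+W}\,dt\le D^C\mathcal F.\tag{9}$$

**Recovering the mass.** By (5), the times with $G|X|>1$ have measure at most $D^C\mathcal F$. At any other time, (6) gives $w\ge e^{-1-\Lambda}$. It also gives $w\le e^{1+2GD\,m(x)}$ for $x>0$, where $m(x)=\int_x^D\rho$. Distinguishing whether $2GDm\le1$, we obtain $w\le e^2+2GD\,mw$.

Now $\int_0^Dmw=\int_0^Da\rho$, and the same argument applies for $x<0$. So (8) yields $W\le D^C(1+\mathcal G)$. Using (8) again,
$$\frac{\mathcal G}{1+W}\ge D^{-C}\min(\mathcal G,1)\ge D^{-C}e^{-\Lambda}\|u\|_2^2 .$$
Together with (9), this proves the proposition. ∎

### 5.2. Localization in phase space

Assume $g^2\le C\log t$. In the rest of this section $T$ is a large integer, and $\lesssim$ hides constants and powers of $\log T$. The constants depend on the solution only through $N$.

Let $A_\pm=-i\partial_x\pm x$. Conjugation by $e^{\pm ix^2/2}$ turns $A_\pm$ into $-i\partial_x$ and preserves the cubic term, so we may speak of $A_\pm$-frequencies. For a real multiplier $m=m(t,A_\pm)$,
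$$[i\partial_t-H,m]=i(m_t\pm2\xi m_\xi)(t,A_\pm),\tag{10}$$
$$\frac d{dt}\langle mQ,Q\rangle=\langle(m_t\pm2\xi m_\xi)Q,Q\rangle+2ig\langle[m,|Q|^2]Q,Q\rangle.\tag{11}$$
Fix a smooth even $\zeta$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Write $S_K^\pm=\zeta(A_\pm/K)$.

For a time interval $I$ of length at most one, set
$$\|f\|_I=\|f\|_{L^\infty_IL^2}+\|(i\partial_t-H)f\|_{L^1_IL^2}.$$
We use the Strichartz estimates and the bilinear estimate of [18]:
$$\|f\|_{L^4L^\infty}+\|f\|_{L^6L^6}\le C\|f\|_I,\qquad \big\||\partial_x|^{1/2}(f_1\bar f_2)\big\|_{L^2L^2}\le C\|f_1\|_I\|f_2\|_I .\tag{12}$$
These transfer from the free equation by a lens transformation and Duhamel's formula. The chirp cancels in $f_1\bar f_2$. Local theory on intervals of length $c/(N\sup|g|)^2$ gives $\|Q\|_I\lesssim1$ up to time $2T$.

The next two lemmas hold for either sign. They are proved in Appendix A.

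**Lemma 2.**

*(i) Let $m=m_0((\xi-\xi_0(t))/K(t))$ with $m_0\in C_c^\infty$ and $K(t)\ge K_0$. Then*
$$\int_I|\langle[m,f_1\bar f_2]f_3,f_4\rangle|\,dt\le CK_0^{-1/2}\prod\|f_j\|_I .$$

*(ii) Let $L\ge100K$, and suppose that some $f_j$ has only frequencies $|\xi|\ge L$. Then*
$$\|S_K(f_1\bar f_2f_3)\|_{L^1L^2}+K^{-1/2}\|S_K(f_1\bar f_2f_3)\|_{L^2L^2}\le CL^{-1/2}\prod\|f_j\|_I .$$

**Lemma 3.** *Let $R=T^\delta$ with $0<\delta<1$, and let $B^\pm=S^\pm_{T^9}-S^\pm_{R/10}$. Summing over the unit intervals of $[T,2T]$, we have $\sum_I\|B^\pm Q\|_I^2\lesssim R$.*

These allow us to truncate an $L^2$ solution at small cost.

**Lemma 4.** *Let $v=S_R^-Q$ and $u=\zeta(x/10R)v$. Let $F_v$ and $F_u$ be their residuals in (2). Then*
$$\int_T^{2T}\|F_v\|_2^2\,dt\lesssim R,\qquad\int_T^{2T}\|F_u\|_{H^1}^2\,dt\lesssim R^C,$$
*with $C$ absolute.*

*Proof.* The commutator (10) contributes to $F_v$ a bounded multiplier applied to $B^-Q$. The rest of $F_v$ is
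$$2g\,[\,|v|^2v-S_R^-(|Q|^2Q)\,].$$
Write $Q=S^-_{R/10}Q+B^-Q+(1-S^-_{T^9})Q$. The terms containing only the first piece cancel. Those containing the last piece are negligible by Lemma 2(ii). The others are $\lesssim\|B^-Q\|_I$ in $L^2_IL^2$, by the $L^6$ estimate. Lemma 3 gives the first bound.

Both $v$ and $F_v$ have $A_-$-frequencies at most $6R$. On $|x|\le21R$, each derivative therefore costs a factor $CR$, and $\|v\|_\infty^2\lesssim R$. The spatial cutoff creates further errors only in $10R\le|x|\le20R$. It remains to bound the $H^2$ norm of $v$ there.

If $9R\le|x|\le21R$ and $|p-x|\le2R$, then $16R\le|p+x|\le44R$. At such points the symbol of $B^+$ equals one. We use the semiclassical calculus with parameter $R^{-2}$. Operators whose symbols are bounded with all derivatives and have no common support have a product of norm $O(R^{-\infty})$ [19, Ch. 4]. Thus
$$\|v\|_{H^2(10R\le|x|\le20R)}\lesssim R^2\|B^+Q\|_2+T^{-10},$$
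and Lemma 3 applies again. ∎

### 5.3. Proof of Theorem 1

**Step 1: little mass stays near any one trajectory.** Choose $\kappa'>\kappa$ with $\pi\kappa'N^2/4<1$, and put $G^2=2\kappa'\log T$. Then $|g|\le G$ on $[T,2T]$ for large $T$, and
$$e^{\pi\lambda_0^2/2}=T^{\pi\kappa'N^2/4}.$$
Apply Proposition 1 to the function $u$ of Lemma 4, with $D=20R$. For small $\varepsilon$ and $\delta$ this gives $\int_T^{2T}\|u\|_2^2\,dt\lesssim T^{1-\alpha}$, for some $\alpha\ge\delta$.

The function $q=e^{-ix^2/2}Q$ solves
$$iq_t=-q_{xx}-i(2x\partial_x+1)q-2g|q|^2q .$$
So does $q(t,x+be^{2t})$ for every real $b$. Hence, uniformly in $b$,
$$\int_T^{2T}\int_{|x-be^{2t}|\le10R}|S_R^-Q|^2\,dx\,dt\lesssim T^{1-\alpha}.\tag{13}$$

**Step 2: the amplitude is small at most times.** Put $R_1=R^{1/8}$ and $v_1=S^-_{R_1}Q$. Call $t\in[T,2T]$ *bad* if $|v_1(t,x_0)|^2>R^{-1/8}$ for some $x_0$. At such a time $|\langle Q,\phi\rangle|^2>R^{-1/4}$, where
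$$\phi=e^{ix^2/2}R_1^{1/2}\check\zeta(R_1(x-x_0)).$$
This packet satisfies
$$S_R^-\phi=\phi,\qquad\|\phi\|_2+\|(x-x_0)\phi\|_2\le C,\qquad\|(A_+-2x_0)\phi\|_2\le CR_1 .$$
Therefore
$$\int_{|x-x_0|\le R}|S_R^-Q|^2\ge cR^{-1/4},\qquad \big\langle\zeta((A_+-2x_0)/R)Q,Q\big\rangle\ge cR^{-1/4}.$$

Propagate the second inequality over $t\le t'\le2T$ using (11), with
$$m=\zeta\big((e^{-2(t'-t)}\xi-2x_0)/R\big).$$
The linear term vanishes. The width of $m$ grows exponentially, so Lemma 2(i) bounds the total nonlinear change by $\lesssim R^{-1/2}$. Let $\nu$ be the spectral measure of $\frac12e^{-4T}A_+$ in the state $Q(2T)$. It has total mass $N$, and we have shown that
$$\nu\{b:|be^{2t}-x_0|\le R\}\ge c'R^{-1/4}.$$
Integrating (13) against $\nu$ shows that the bad times have measure $\lesssim R^{1/2}T^{1-\alpha}$. Since $\|v_1\|_\infty^2\lesssim R_1$ at all times,
$$\int_T^{2T}\|v_1\|_\infty^2\,dt\lesssim TR^{-1/8}.$$

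**Step 3: almost all the mass reaches low frequency.** Step 2 and Lemma 4, applied with $R_1$, give
$$\int_T^{2T}\|(i\partial_t-H)v_1\|_2\,dt\lesssim TR^{-1/8}.$$
So there is an interval $[t_1,t_2]\subset[T,2T]$ of length $\log T$ on which this integral is $o(1)$ as $T\to\infty$.

Apply (11) from the initial time to $t_1$, with $m=\zeta^2(e^{2(t-t_1)}A_-/R_1)$. Lemma 2(i) gives $\|v_1(t_1)\|_2^2=N-o(1)$. On $[t_1,t_2]$ the evolution of $v_1$ is linear up to $o(1)$, and the linear flow contracts $A_-$-frequencies by the factor $T^{-2}$. Hence
$$\|\zeta(TA_-)Q(t_2)\|_2^2=N-o(1).$$

**Step 4: low frequencies evolve linearly.** The operator $m(t)=\zeta(Te^{2(t-t_2)}A_-)$ commutes with $i\partial_t-H$. Bernstein's inequality gives
$$\|m(t)(|Q|^2Q)\|_2\le CT^{-1/2}e^{-(t-t_2)}N\|Q\|_\infty .$$
On each later unit interval, $g$ and $\|Q\|_{L^4L^\infty}$ are bounded by powers of $\log t$. Thus, uniformly for $t\ge t_2$,
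$$m(t)Q(t)=e^{-i(t-t_2)H}m(t_2)Q(t_2)+o(1).$$
The right side has mass $N-o(1)$, so mass conservation lets us remove both cutoffs. It follows that $e^{itH}Q(t)$ is Cauchy in $L^2$. ∎

## 6. Stability of non-autonomous bright solitons above the critical mass

Fix exponents with
$$\tfrac12<\sigma<\sigma'<\min\big(1,\,N^2/2N_c^2\big).$$
In this section $\lesssim$ hides constants and powers of $\log t$.

### 6.1. The soliton profile

Fix a small $\eta>0$. Choose a smooth even $\vartheta$ with $0\le\vartheta(y)\le\min(y^2,1-\eta)$, equal to $y^2$ for $|y|\le1-\eta$ and constant for $|y|\ge1$. Put
$$u_0=\operatorname{sech}y,\qquad\Phi(y)=(1-\eta)\int_0^{|y|}\sqrt{1-\vartheta(hy')}\,dy'.$$

**Lemma 5.** *For small $h>0$, the equation $-u''-\vartheta(hy)u+u-2u^3=0$ has a real even solution $u_h$, smooth in $h$, such that*
$$\|e^\Phi\partial_y^i(h\partial_h)^j(u_h-u_0)\|_2\le C_{ij}h^2\qquad(i,j\ge0).$$

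*Proof.* The operator $L=-\partial_y^2+1-\vartheta(hy)-6u_0^2$ is uniformly invertible on even functions. Otherwise there would be $H^1$-normalized $v_n$ with $Lv_n\to0$ as $h\to0$. Their weak limit lies in the kernel of $-\partial_y^2+1-6u_0^2$, which is spanned by the odd function $u_0'$. So $u_0v_n\to0$, and $1-\vartheta\ge\eta$ gives a contradiction.

Next, test $Lv=f$ against $e^{2\Phi}v$, first with $\Phi$ truncated. Since $1-\vartheta-\Phi'^2\ge\eta^2$ and $e^\Phi u_0\le2e^{-\eta|y|}$, we get $\|e^\Phi v\|_{H^1}\le C\|e^\Phi f\|_2$. The residual $\vartheta(hy)u_0$ is $O(h^2)$ in this weighted norm, so a contraction argument gives $u_h$.

Finally, differentiate the equation. Each $(h\partial_h)^j\vartheta(hy)$ is bounded by $C\min(1,h^2y^2)$, and the stated estimates follow by induction. ∎

Define $U=kg^{-1/2}u_h(kx)$ with $h=k^{-2}$. We parametrize $U$ by $g$ and its mass $M$, so that $k=\frac12gM(1+O(h^2))$. The profile $U_0$ in Theorem 2 has $M=N$ and $g=g(T_0)$. We have
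$$(H+k^2)U-2gU^3=\mathcal R:=(k^2\vartheta(x/k)-x^2)U.$$
The residual is supported in $|x|\ge(1-\eta)k$, where $\Phi(kx)\ge(\pi/4-2\eta)k^2$. Moreover,
$$\pi k^2/4=(M^2/2N_c^2+o(1))\log t.$$
For small $\eta$ and $M$ close to $N$, the functions $\mathcal R$, $\partial_M\mathcal R$ and $1_{\operatorname{supp}\mathcal R}\,\partial_MU$ are therefore $\lesssim t^{-\sigma'}$ in $L^1\cap L^2$.

### 6.2. Decay for the linearized equation

Let $u_h^\sharp=u_h+yu_h'-2h\partial_hu_h$, which is proportional to the rescaled $\partial_MU$. On even functions $Z=(Z_1,Z_2,Z_3)$, put
$$\mathsf J=\operatorname{diag}(1,-1,1),\qquad \mathsf M=\begin{pmatrix}4&2&0\\2&4&0\\0&0&2\end{pmatrix},\qquad \mathcal L_h=\mathsf J(H_h+1-u_h^2\mathsf M).$$
Let $\Pi_h$ be the projection onto the span of $(u_h,-u_h,0)$, $(u_h^\sharp,u_h^\sharp,0)$ and $(0,0,u_h)$, with kernel
$$\int(Z_1+Z_2)u_h=\int(Z_1-Z_2)u_h^\sharp=\int Z_3u_h=0 .$$
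Set $V_h=-u_h^2\mathsf J\mathsf M-i\Pi_h$. The last term damps the symmetry modes.

**Lemma 6.** *Let $h$ be small. Suppose that $Z$ is bounded in $L^4$ on $[s_0,s_1]$ and satisfies*
$$Z(s)=Z^0(s)-i\int_{s_0}^se^{-i(s-s')\mathsf J(H_h+1)}V_hZ(s')\,ds'.$$
*Then*
$$\|Z(s_1)\|_4\le h^{-C}\sup_{s_0\le s\le s_1}e^{-h^3(s_1-s)/2}\|Z^0(s)\|_4 .$$

The proof is in Appendix B.

### 6.3. Proof of Theorem 2

**Modulation.** Write $Q=Ue+r$ and $r=r_1e+r_2f$, where $(e,f)$ is an orthonormal basis of $\mathbb C^2$. We impose
$$\operatorname{Re}\int r_1U=\operatorname{Im}\int r_1\partial_MU=\int r_2U=0.\tag{14}$$
These four real conditions determine $(M,e)$ by the implicit function theorem, as long as $\|r\|_4$ is smaller than a negative power of $\log t$. Indeed, at $r=0$ their Jacobian is diagonal, with entries of modulus $\frac12,\frac12,M,M$. Initially,
$$|M(T_0)-N|+\|r(T_0)\|_\Sigma\lesssim T_0^{-1}.$$

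Choose $f$ so that
$$e'=i(k^2+a)e+bf,\qquad f'=i(k^2+a)f-\bar be,$$
with $a$ real. Then
$$ir_t=Hr-\mathcal Vr+F,\qquad \mathcal Vr=2gU^2\big(r+2(\operatorname{Re}r_1)e\big),\tag{15}$$
$$F=(\mathcal R+aU-iU_t)e-ibUf+O\big(g|U||r|^2+g|r|^3\big).$$

We argue by continuity. Assume on $[T_0,t_0]$ that $M$ is close to $N$ and that $\|r(t)\|_4\le t^{-\sigma}$.

Let $L_-=H+k^2-2gU^2$ and $L_+=H+k^2-6gU^2$. In the moving frame, (15) reads
$$\begin{aligned}i\partial_tr_1&=L_+\operatorname{Re}r_1+iL_-\operatorname{Im}r_1+e^\dagger F+ar_1+i\bar br_2,\\ i\partial_tr_2&=L_-r_2+f^\dagger F+ar_2-ibr_1.\end{aligned}$$
Differentiate (14), using
$$L_-U=\mathcal R,\qquad L_+\partial_MU=\partial_M\mathcal R-\partial_M(k^2)U,\qquad\int UU_t=M'/2 .$$
Every surviving term linear in $r$ has a factor $\mathcal R$, $\partial_M\mathcal R$, $g'$, $M'$, $a$ or $b$. The only other source term is $\int\mathcal R\,\partial_MU$. Hence
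$$|M'|+|a|+|b|\lesssim(t^{-\sigma'}+\|r\|_4)\|r\|_4+t^{-2\sigma'}\lesssim t^{-2\sigma}.\tag{16}$$
Since $2\sigma>1$, the mass $M$ stays within $o(1)$ of $N$ as $T_0\to\infty$. Also,
$$|k'|\lesssim t^{-1},\qquad\|F\|_{4/3}\lesssim t^{-\sigma'}.$$

**Freezing the coefficients.** Put $t_1=\max(T_0,\,t_0-\log^4t_0)$, $k_0=k(t_0)$ and $h=k_0^{-2}$. Write
$$r=e^{ik_0^2(t-t_0)}\big(z_1e(t_0)+z_2f(t_0)\big),\qquad Z=(z_1,\bar z_1,z_2),$$
and use the variables $y=k_0x$ and $s=k_0^2t$.

On $[t_1,t_0]$, the profile and the frame differ from their frozen versions by $\lesssim t_0^{-1}$. By (14), it follows that $\|\Pi_hZ\|_{4/3}\lesssim t_0^{-1-\sigma}$. Duhamel's formula for (15), started at $T_0$, now has the form required by Lemma 6. By (4), the three contributions to $Z^0$ obey the following bounds in $L^4$.

- The free evolution of $r(T_0)$ is $\lesssim T_0^{-1}e^{-(t-T_0)/2}$. For $t\le T_0+1$ we use the bound in $\Sigma$.
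- The integral over $[T_0,t_1]$, present only when $t_1>T_0$, is $\lesssim e^{-(t-t_1)/2}$.
- The integral over $[t_1,t]$ of $F$, the freezing errors and the compensating term $i\Pi_hZ$ is $\lesssim t_0^{-\sigma'}$.

Since $h$ is comparable to $1/\log t_0$, Lemma 6 gives
$$\|r(t_0)\|_4\lesssim T_0^{-1}e^{-h^2(t_0-T_0)/2}+e^{-h^2(\log t_0)^4/2}+t_0^{-\sigma'}.$$
For large $T_0$, this implies $\|r(t_0)\|_4\le\frac12t_0^{-\sigma}$. The bootstrap closes for all time.

**Asymptotics.** By (16), $M\to N_\infty$ and $e^{-i\int^tk^2}e\to e_\infty$. The source $F-\mathcal Vr$ belongs to $L^2_tL^{4/3}_x$, because $\sigma>\frac12$. The kernel in (4) is integrable, so the $TT^*$ argument gives
$$\Big\|\int e^{itH}f(t)\,dt\Big\|_2\le C\|f\|_{L^2L^{4/3}}.$$
Therefore $e^{itH}r(t)$ converges in $L^2$. Lemma 5 lets us replace $U$ by the hyperbolic secant of mass $N_\infty$, with an $L^2$ error tending to zero. Undoing the transformation of Section 3 gives the stated asymptotics.

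Finally, $Ue$ retains mass $N_\infty$ in $|x|\le1$. Every linear solution leaves this region, by (4) and density. Hence $Q$ does not scatter. ∎

## 7. Conclusion

For non-oscillatory traps and the modulations of Theorem 2, permanent bright solitons appear at the mass $2/\sqrt{\pi\kappa}$. Below it, every state disperses, whatever its shape, polarization or number of solitons. Above it, solitons survive despite the loss of integrability, and they are asymptotically stable. The Rabi coupling rotates their polarization and leaves the threshold unchanged.

We have not decided the case $N=N_c$. Theorem 2 is restricted to even perturbations that are small in $\Sigma$ at a late starting time, and to $0<\kappa<\infty$. Theorem 1 has none of these restrictions on the data.

## Appendix A. Proofs of Lemmas 2 and 3

We work in the gauge in which $A_\pm=-i\partial_x$. By (10), the cutoffs $S_K$ are bounded for $\|\cdot\|_I$.

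**Lemma 2(i).** Put $V=f_1\bar f_2$. Then
$$[m,V]f_3=\int\check m(z)\,(V(x-z)-V(x))\,f_3(x-z)\,dz .$$
We have $\|V(\cdot-z)-V\|_2\le C|z|^{1/2}\||\partial_x|^{1/2}V\|_2$ and $\int|\check m||z|^{1/2}\,dz\le CK^{-1/2}$. Estimate $f_3$ in $L^4L^\infty$ and $f_4$ in $L^\infty L^2$, and apply (12).

**Lemma 2(ii).** If $f_1$ has frequencies at least $L/8$, only frequencies at least $L/10$ of $\bar f_2f_3$ contribute. By (12), that part is $O(L^{-1/2})$ in $L^2L^2$. Estimating $f_1$ in $L^4L^\infty$ gives the first bound. Estimating it in $L^\infty L^2$ and using Bernstein's inequality gives the second.

The case of $f_3$ is symmetric. If $f_2$ is the high-frequency factor, split $f_1$ with $S_{L/8}$. Its high part has just been treated. For its low part, $f_1\bar f_2$ has frequencies at least $L/2$, and the same argument applies. ∎

**Lemma 3.** Put
$$K_j=1000^jR^{1/2},\qquad L_j=1000^{-j}T^{10},\qquad B_j=S_{L_j}-S_{K_j}.$$
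Divide each unit interval into intervals $I$ of equal length $d\asymp K_0^{-1/4}$. Let $a_j=d\sum_I\|B_jQ\|_I^2$, so that $a_0\lesssim T$. Decompose
$$Q=S_{K_j}Q+B_jQ+(1-S_{L_j})Q.$$

Consider $B_{j+1}(|Q|^2Q)$. The term containing only the first piece vanishes. Terms containing the last piece are controlled by Lemma 2(ii). The rest contain $B_jQ$, and gain $d^{1/2}$ in $L^1L^2$ by (12). The commutator (10) is supported where $B_j=1$. Thus
$$\|B_{j+1}Q\|_I\lesssim\inf_I\|B_{j+1}Q\|_2+d^{1/2}\|B_jQ\|_I+T^{-5},$$
and so
$$a_{j+1}\lesssim\int_T^{2T}\|B_{j+1}Q\|_2^2\,dt+da_j+1.$$

Now use (11) with $m=\zeta(\xi/K)$, for $K_{j+1}/2\le K\le2L_{j+1}$. In the nonlinear term, Lemma 2(ii) lets us replace $Q$ by $S_{K_j}Q+B_jQ$, with an error $\lesssim T^{-5}$ per interval. Terms with at most one factor $B_jQ$ vanish, because all four frequencies are then at most $6K_j$, where $m=1$. Lemma 2(i) gives
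$$\int_T^{2T}\langle-\xi m_\xi Q,Q\rangle\,dt\lesssim1+K_0^{-1/2}d^{-1}a_j\lesssim1+da_j .$$

Integrate this against $dK/K$. The resulting multiplier is nonnegative and equals one on the support of $B_{j+1}$. Hence $a_{j+1}\lesssim1+da_j$. After a fixed number $j>8/\delta$ of steps, $a_j\lesssim1$. For large $T$ we have $B^\pm=B^\pm B_j$. Returning to unit intervals costs $d^{-2}\le R$. ∎

## Appendix B. Proof of Lemma 6

Let $\mathcal X$ and $\mathcal X^*$ be the even functions in $L^2(\langle y\rangle^{-6}dy)$ and $L^2(\langle y\rangle^{6}dy)$. By Lemma 5, $\|V_h-V_0\|_{\mathcal X\to\mathcal X^*}\le Ch^2$. The Volterra kernel $K(s)=-ie^{-is\mathsf J(H_h+1)}V_h$ satisfies
$$\|K(s)\|_{\mathcal X\to\mathcal X}\le C\min\{1,(h/\sinh2hs)^{1/2}\}.$$
Its Laplace transform is
$$\widehat K(\omega)=\int_0^\infty e^{i\omega s}K(s)\,ds=-(\mathsf J(H_h+1)-\omega)^{-1}V_h .$$
We first prove that, for small $h$,
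$$\|(1-\widehat K(\omega))^{-1}\|_{\mathcal X\to\mathcal X}\le h^{-1}\qquad(\operatorname{Im}\omega\ge0).\tag{17}$$

**The free resolvent.** For $\operatorname{Im}E\ge0$, let $G_h(E)=i\int_0^\infty e^{iEs}e^{-isH_h}ds$. The amplitude in (3) decreases in modulus and is at most $Cs^{-1/2}$. The phase satisfies
$$|\Theta|\le C(x^2+y^2)(s^{-1}+h),\qquad|\Theta_s|\le C(x^2+y^2)s^{-2}.$$
The integral over $s\le S$ contributes $O(\sqrt S)$ to the kernel of $G_h$. Integration by parts bounds the remainder by
$$C|E|^{-1}(S^{-1/2}+S^{-3/2})(1+x^2+y^2).$$
So, in Hilbert–Schmidt norm from $\mathcal X^*$ to $\mathcal X$, we have $G_h(E)\to0$ as $|E|\to\infty$, uniformly in $h$. Also $G_h(E)\to G_0(E_0)$ as $h\to0$ and $E\to E_0\ne0$.

At $x=y=0$ the kernel is a beta integral, with value
$$c=\frac{e^{i\pi/4}\,\Gamma(\frac14-\frac{iE}{4h})}{4\sqrt h\,\Gamma(\frac34-\frac{iE}{4h})},\qquad|c|\asymp(h+|E|)^{-1/2}.\tag{18}$$
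The estimate follows from Stirling's formula. By the bound on $\Theta$ and dominated convergence, the kernel of $G_h(E)-c$ tends to $-\frac12|x-y|$ in the same norm as $h,E\to0$.

**Spectral input.** The upper $2\times2$ block of $\mathcal L_0$ is the linearization at the cubic NLS soliton. Its only $L^2$ eigenvalue, embedded or not, is zero, with algebraic multiplicity two on even functions ([20]; see also [7]). The third block, $-\partial_y^2+1-2u_0^2$, has only the simple eigenvalue zero. Thus $\Pi_0$ is the spectral projection of $\mathcal L_0$ at zero.

**Proof of (17).** Since $\widehat K$ is compact, it suffices to exclude sequences with $h\to0$, $\|Z\|_{\mathcal X}=1$ and $\|(1-\widehat K(\omega))Z\|_{\mathcal X}\le h$. Along such a sequence $\omega$ is bounded, so we may assume that it converges. Replace $Z$ by $\widehat KZ$. Then
$$Z=(H_h+1-\mathsf J\omega)^{-1}f,\qquad f=u_0^2\mathsf MZ+i\mathsf J\Pi_0Z+O_{\mathcal X^*}(h).$$
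The resolvent is $G_h(\omega-1)$ in components 1 and 3. In component 2, its kernel is the conjugate of that of $G_h(-1-\bar\omega)$.

A subsequence of $Z$ converges in $\mathcal X$. At a threshold, this follows by splitting $G_h$ into $c$ and $G_h-c$. The limit is nonzero and bounded, and it solves $(\mathcal L_0-i\Pi_0-\omega)Z=0$. Applying $\Pi_0$ and using $\omega\ne-i$ gives $\Pi_0Z=0$. Thus $\mathcal L_0Z=\omega Z$. We obtain a contradiction by showing that $Z\in L^2$.

This is immediate unless $\omega$ is real and $|\omega|\ge1$. If $|\omega|>1$, the symmetry of $\mathsf M$ gives $\operatorname{Im}\int Z^\dagger f=0$. By the explicit formula for $G_0$, this quantity is a nonzero multiple of the sum of the squared moduli of the outgoing amplitudes. They therefore vanish, and $Z\in L^2$.

Suppose the limit of $\omega$ is $1$, and put $E=\omega-1$ along the sequence. For $j=1,3$, the numbers $c\int f_j$ are bounded, with limits $A_j$. Since $|c|\to\infty$, the limiting functions satisfy
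$$\int f_j=0,\qquad Z_j=A_j-\tfrac12\int|x-y|f_j(y)\,dy.$$
By evenness, $Z_j-A_j$ decays exponentially. Bounded solutions of $Z_3''+2u_0^2Z_3=0$ are multiples of $\tanh$, which is odd, so $Z_3=0$.

It remains to show that $A_1=0$. Along the sequence,
$$-Z_1''=f_1+(E+h^2y^2)Z_1,\qquad -Z_2''+2Z_2=f_2+(h^2y^2-E)Z_2 .$$
Multiply both equations by $u_0^2$, integrate and add. Using $(u_0^2)''=4u_0^2-6u_0^4$, we find
$$\int f_1=i\int\big[(1-u_0^2)(\Pi_0Z)_1+u_0^2(\Pi_0Z)_2\big]+O(|E|+h).$$
The integral on the right vanishes, because $\int(u_0-2u_0^3)=0$ and $\int u_0^\sharp=\int(yu_0)'=0$. By (18),
$$c\int f_1=O\big((|E|+h)^{1/2}\big)\to0 .$$
So $A_1=0$ and $Z\in L^2$.

The limit $\omega=-1$ follows from the symmetry $(Z_1,Z_2,\omega)\mapsto(\bar Z_2,\bar Z_1,-\bar\omega)$ of the upper block. The third block has no threshold there. This proves (17).

**Return to the time variable.** The function $\widehat K$ is analytic for $\operatorname{Im}\omega>-h$, and $\|\widehat K'\|\le Ch^{-3/2}$ for $\operatorname{Im}\omega\ge-h/2$. So (17) persists, with bound $2/h$, for $\operatorname{Im}\omega\ge-h^3$. Extend $Z^0$ by zero after $s_1$. The Paley–Wiener theorem gives
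$$\|e^{h^3s}Z\|_{L^2([s_0,s_1];\mathcal X)}\le2h^{-1}\|e^{h^3s}Z^0\|_{L^2([s_0,s_1];\mathcal X)}.$$

Insert this into the Volterra equation. The Cauchy–Schwarz inequality and $L^4\subset\mathcal X$ give the asserted pointwise bound with $\|Z\|_{\mathcal X}$ on the left, at every time in $[s_0,s_1]$. One further insertion, using
$$\|K(s)\|_{\mathcal X\to L^4}\le C(h/\sinh2hs)^{1/4},$$
gives the bound in $L^4$. ∎
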